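\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Res}{\mathfrak{R}}
\newcommand{\ol}{\overline}
\newcommand{\Peb}{\mathit{Peb}}
\newcommand{\BW}{\textsf{BW-Peb}}

\title{On the Size of Minimally Unsatisfiable $k$-DNF Sets\\
and Space in $k$-DNF Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Sasson and Nordstr\"om proved that a minimally unsatisfiable set of $m$
$k$-DNF formulas has at most $(km)^{k+1}$ variables. Nordstr\"om and Razborov
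constructed such sets with about $(m/4)^k$ variables and conjectured that $k$
is the correct exponent.

We improve both bounds. For all $m\ge k\ge2$ we construct sets with
$(em)^k/k^{O(1)}$ variables, and we show that no set has more than
$4\binom{km}{k}=O((em)^k/\sqrt k)$ variables. This proves the conjecture and
also determines the base of the exponential. The upper bound extends to the
substitution space theorem for $k$-DNF resolution. As a result, the
$(k+1)$st root in the known space separations and time-space trade-offs
becomes a $k$th root.
\end{abstract}

\section{Introduction}

An unsatisfiable CNF formula is \emph{minimally unsatisfiable} if each of its
clauses is needed for the contradiction. Tarsi's lemma~\cite{AL86} says that
such a formula has fewer variables than clauses. It is a basic tool in lower
bounds for resolution (see, for example, \cite{CS88,BW01}).

In their study of space in Kraj\'{\i}\v{c}ek's \emph{$k$-DNF resolution}
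systems~\cite{Kra01}, Ben-Sasson and Nordstr\"om \cite{BN09,BN11} extended this
notion from clauses to $k$-DNF formulas. They call an unsatisfiable set of
such formulas minimal if it becomes satisfiable whenever one literal is
deleted from one term. To extend Tarsi's lemma, one must answer the following
question.
\begin{quote}
\emph{What is the largest number $V(k,m)$ of variables in a minimally
unsatisfiable set of at most $m$ $k$-DNF formulas?}
\end{quote}

The first bounds, from~\cite{BN09}, were $k^2(m-1)\le V(k,m)\le(km)^{k+1}$.
Nordstr\"om and Razborov~\cite{NR09} raised the lower bound to
$\bigl(\frac m4(1-\frac1k)\bigr)^k$ for arbitrarily large $m$, and conjectured
that $V(k,m)=O(m^k)$ for each fixed $k$. We know of no later improvement on
either side. The two bounds differ by a factor of $m$, and by a further factor
of roughly $(4k)^k$.

We show that the right order of magnitude, up to a polynomial in $k$, is
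\[
  \Phi(k,m)=\frac{(km)^k}{k!}=\Theta\!\left(\frac{(em)^k}{\sqrt k}\right).
\]
More precisely, we prove that
\begin{equation}\label{eq:main}
  \frac{1}{ek}\,\Phi(k,m)\ \le\ V(k,m)\ \le\ 4\binom{km}{k}\ \le\ 4\,\Phi(k,m).
\end{equation}
The upper bound holds for all $k$ and $m$, and settles the conjecture. The
lower bound holds for $k\ge2$ once $m$ is large enough in terms of $k$. It
improves the main theorem of~\cite{NR09} by a factor of order
$(4e)^k/k^{3/2}$. With $\Omega(k^{-4})$ in place of $1/(ek)$, it holds for all
$m\ge k$.

Section~\ref{sec:prelim} contains definitions and the results we build on. We
prove the lower bound in Section~\ref{sec:lower} and the upper bound in
Section~\ref{sec:upper}. Section~\ref{sec:space} turns to proof complexity.
There we improve the space separation between $(k+1)$-DNF and $k$-DNF
resolution to $O(1)$ versus $\Omega(\sqrt[k]{n/\log n})$.
Section~\ref{sec:open} discusses what remains open.

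\section{Preliminaries}\label{sec:prelim}

A \emph{term} is a conjunction of literals over distinct variables, and we
identify it with its set of literals. The empty term is true. A \emph{$k$-DNF
formula} $D$ is a disjunction of terms of size at most $k$, and $T\in D$ means
that $T$ is one of these terms. A \emph{$k$-DNF set} is a finite set of such
formulas, read as their conjunction. We write $[n]=\{1,\dots,n\}$.

\begin{definition}[\cite{BN09}]
Let $\D$ be an unsatisfiable $k$-DNF set. An occurrence of a literal $\ell$ in
a term $T$ of a formula $D\in\D$ is \emph{critical} if replacing this term of
$D$ by $T\setminus\{\ell\}$ makes the set satisfiable. The set $\D$ is
\emph{minimally unsatisfiable} if all literal occurrences in it are critical.
\end{definition}

We call an assignment satisfying the modified set a \emph{witness} for the
occurrence. A witness does not satisfy $\D$. It therefore falsifies $D$,
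satisfies $T\setminus\{\ell\}$, and satisfies all the other formulas.

Requiring exactly $m$ formulas would not change $V(k,m)$ for $m\ge2$. One can
replace a formula $D$ that contains a literal by the two formulas $D\lor z$
and $\ol z$, with $z$ new, and this preserves minimal unsatisfiability. The
previous bounds are as follows.

\begin{theorem}[\cite{BN09}]\label{th:BN}
$V(k,m)\le(km)^{k+1}$.
\end{theorem}

\begin{theorem}[\cite{NR09}]\label{th:NR}
For every $k\ge2$ there are arbitrarily large $m$ with
$V(k,m)>\bigl(\frac m4(1-\frac1k)\bigr)^k$.
\end{theorem}

Our proof of~\eqref{eq:main} uses two classical results: Hall's marriage
theorem and the set-pair inequality of Bollob\'as.

\begin{theorem}[\cite{Bol65}]\label{th:bollobas}
Let $A_1,\dots,A_n$ be sets of size at most $a$ and $B_1,\dots,B_n$ sets of
size at most $b$. If $A_{s'}\cap B_s=\emptyset$ holds exactly when $s=s'$,
then $n\le\binom{a+b}{a}$.
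\end{theorem}

The next observation lets us check minimality only for the variables that we
want to count.

\begin{lemma}\label{lem:shrink}
Suppose that in some unsatisfiable set of at most $m$ $k$-DNF formulas, $N$
different variables have a critical occurrence. Then $V(k,m)\ge N$.
\end{lemma}

\begin{proof}
View the set as a list of formulas and each formula as a list of terms. Delete
non-critical occurrences one at a time until none is left. The result is
unsatisfiable. Each deletion weakens a formula, so a critical occurrence stays
critical and is never deleted.

At the end, merge repeated terms within each formula. This does not affect
criticality, since deleting $\ell$ from $T\in D$ gives a formula equivalent to
$D\lor(T\setminus\{\ell\})$. No formula containing a literal is repeated,
because its occurrences would not be critical. We thus have a minimally
unsatisfiable set containing all $N$ variables.
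\end{proof}

\section{A Stronger Lower Bound for Minimally Unsatisfiable Sets}
\label{sec:lower}

This section is devoted to the following theorem.

\begin{theorem}\label{th:lower}
\begin{enumerate}
\item[(a)] For fixed $k\ge2$ and $m\to\infty$,
\[
  V(k,m)\ge(1-o(1))\,\frac{(k-1)^{k-1}}{k!}\,m^k .
\]
\item[(b)] There is an absolute constant $\varepsilon>0$ such that
$V(k,m)\ge\varepsilon k^{-4}\,\Phi(k,m)$ for all $m\ge k\ge2$.
\end{enumerate}
\end{theorem}

Since $(1-1/k)^{k-1}>1/e$, part~(a) gives the lower bound in~\eqref{eq:main}.

We keep the overall plan of~\cite{NR09}. There, $k-1$ literals of a term form
an address, which selects one of many disjoint copies of a minimally
unsatisfiable CNF formula. Auxiliary formulas ensure that at most one address
is active. In~\cite{NR09} an address takes one variable from each of $k-1$
separate vectors. We instead use $(k-1)$-subsets of a single long vector,
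which gains a factor of about $e^k$. We also spend only about one auxiliary
formula per $k$ address variables, and we devote all but a $1/k$ fraction of
the formulas to this purpose.

\subsection{Two Weight Constraint Sets}

\begin{definition}
An \emph{$(n,M)$-selector} is a set $\W$ of at most $n$ $k$-DNF formulas, with
a distinguished vector $\vec x$ of variables and a family $\mathcal A$ of $M$
\emph{addresses}, such that:
\begin{enumerate}
\item every assignment satisfying $\W$ makes at most $k-1$ variables of
$\vec x$ true;
\item every address is a set of exactly $k-1$ variables of $\vec x$, and some
assignment satisfying $\W$ makes all of them true.
\end{enumerate}
\end{definition}

Our first selector is efficient when the number of formulas is much larger
than $k$. It locates variables by row and column, as in Chen's product
encoding of the at-most-one constraint~\cite{Che10}.

\begin{lemma}\label{lem:grid}
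Let $k\ge2$ and let $q$ be a positive multiple of $k$. There is an
$(n,M)$-selector with $n=q^2/k+7kq$ and $M=\binom{q}{k-1}q^{k-1}$.
\end{lemma}

\begin{proof}
The distinguished variables are $x_{u,v}$ for $u,v\in[q]$. For each
$p\in[k-1]$ we introduce a row pointer $(r_{p,1},\dots,r_{p,q})$ and a column
pointer $(c_{p,1},\dots,c_{p,q})$. For each of these $2(k-1)$ vectors, say
$(z_1,\dots,z_q)$, we take new variables $s_1,\dots,s_q$ and the standard
clauses (cf.~\cite{Sin05})
\begin{equation}\label{eq:amo}
  \ol z_u\lor s_u,\qquad \ol s_u\lor s_{u+1},\qquad \ol s_u\lor\ol z_{u+1}
  \qquad(1\le u<q).
\end{equation}
An assignment to $z_1,\dots,z_q$ extends to one satisfying~\eqref{eq:amo}
exactly when at most one $z_u$ is true. Next, partition $[q]$ into $q/k$
groups of size $k$, and add the formulas
\begin{subequations}
\begin{align}
  &\bigvee_{p\in[k-1]}r_{p,u}\ \lor\ \bigwedge_{v\in Q}\ol x_{u,v}
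    &&\text{for $u\in[q]$ and each group $Q$},\label{eq:row}\\
  &c_{p,v}\ \lor\ \bigvee_{u\in[q]}\bigl(r_{p,u}\land\ol x_{u,v}\bigr)
    &&\text{for $p\in[k-1]$ and $v\in[q]$}.\label{eq:col}
\end{align}
\end{subequations}
Altogether there are $6(k-1)(q-1)+q^2/k+(k-1)q\le n$ formulas.

Suppose that they are all satisfied and that $x_{u,v}=1$. By~\eqref{eq:row},
$r_{p,u}=1$ for some $p$. Then $r_{p,u'}=0$ for all $u'\ne u$, so
\eqref{eq:col} forces $c_{p,v}=1$. Each $p$ has at most one pair $(u,v)$ with
$r_{p,u}=c_{p,v}=1$. Hence at most $k-1$ distinguished variables are true.

The addresses are the $M$ sets $\{x_{u_1,v_1},\dots,x_{u_{k-1},v_{k-1}}\}$
with $u_1<\dots<u_{k-1}$. Given one, set $x_{u_p,v_p}=r_{p,u_p}=c_{p,v_p}=1$
for all $p$, set the other $x$-, $r$- and $c$-variables to $0$, and extend the
assignment to satisfy~\eqref{eq:amo}. The formulas~\eqref{eq:row} hold because
every row is either pointed to or entirely false. Formula~\eqref{eq:col} is
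satisfied by $c_{p,v}$ if $v=v_p$, and by $r_{p,u_p}\land\ol x_{u_p,v}$
otherwise.
\end{proof}

The second selector needs no formulas for pointers. Instead, a few literals in
every term maintain a counter.

\begin{lemma}\label{lem:counter}
Let $b=\lceil\log_2k\rceil$ and suppose that $\lambda=k-2b\ge1$. For every
$n\ge1$ there is an $(n,M)$-selector with
$M=\binom{n\lambda+k-1}{k-1}\ge(n\lambda)^{k-1}/(k-1)!$.
\end{lemma}

\begin{proof}
The distinguished variables are $x_1,\dots,x_{n\lambda+k-1}$. We also use
counters $w_0,\dots,w_n$ of $b$ variables each. For $0\le u<k$, let
$[w_j=u]$ be the term of size $b$ saying that $w_j$ is the binary expansion of
$u$. For $j\in[n]$, the $j$th formula is
\[
  \bigvee_{0\le u\le v<k}\ \bigvee_{Z}\
  \Bigl([w_{j-1}=u]\land[w_j=v]\land\bigwedge_{i\in Z}\ol x_i\Bigr),
\]
where $Z$ ranges over the $\lambda$-subsets of the interval
$\{(j-1)\lambda+u+1,\dots,j\lambda+v\}$. All terms have size $k$.

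In a satisfying assignment the counters determine $n$ disjoint intervals, each
containing at least $\lambda$ false variables. So at most $k-1$ distinguished
variables are true.

Conversely, let exactly $k-1$ of them be true. Put $p_0=0$, and for $j\in[n]$
let $p_j$ be the position of the $(j\lambda)$th false variable. The numbers
$p_j-j\lambda$ are non-decreasing and lie between $0$ and $k-1$. If we give
$w_j$ the value $p_j-j\lambda$, the $j$th interval is
$\{p_{j-1}+1,\dots,p_j\}$, which contains $\lambda$ false variables. Thus
every $(k-1)$-subset can serve as an address.
\end{proof}

\subsection{From Selectors to Minimally Unsatisfiable Sets}

\begin{lemma}\label{lem:compose}
If there is an $(n,M)$-selector, then $V(k,n+h+1)\ge hM$ for every $h\ge1$.
\end{lemma}

\begin{proof}
For $S\in\mathcal A$, let $x_S$ be the conjunction of the variables in $S$.
Introduce new variables $y_{S,\nu}$ for $S\in\mathcal A$ and $\nu\in[h]$, and
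add to the selector $\W$ the $h+1$ formulas
\begin{subequations}
\begin{align}
  &\bigvee_{S\in\mathcal A}\bigl(x_S\land y_{S,\nu}\bigr)
     \qquad\qquad(\nu\in[h]),\label{eq:pos}\\
  &\bigvee_{S\in\mathcal A}\ \bigvee_{\nu\in[h]}
     \bigl(x_S\land\ol y_{S,\nu}\bigr).\label{eq:neg}
\end{align}
\end{subequations}
An assignment satisfying $\W$ makes at most one $x_S$ true. If it also
satisfies~\eqref{eq:pos}, then there is exactly one such $S$, and
$y_{S,\nu}=1$ for all $\nu$. This falsifies~\eqref{eq:neg}, so the set is
unsatisfiable.

Now delete $y_{S,\nu}$ from its term in~\eqref{eq:pos}. Satisfy $\W$ with
$x_S$ true, set $y_{S,\nu}=0$, and set all other $y$-variables to $1$. This
satisfies the modified set. Hence all $hM$ variables $y_{S,\nu}$ have a
critical occurrence, and Lemma~\ref{lem:shrink} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
(a) Let $q$ be the largest multiple of $k$ with $q^2\le(k-1)m$. The selector
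of Lemma~\ref{lem:grid} has
\[
  n\le\Bigl(1-\frac1k\Bigr)m+O(\sqrt m),\qquad
  M=(1-o(1))\,\frac{((k-1)m)^{k-1}}{(k-1)!}.
\]
Apply Lemma~\ref{lem:compose} with $h=m-n-1\ge(1-o(1))\,m/k$.

(b) For $k<20$, part~(a) covers all but finitely many pairs $(k,m)$, and for
those it suffices that $V(k,m)\ge1$. Let $k\ge20$, so that $2b\le k/2$. Put
$h=\lceil m/k\rceil$ and $n=m-h-1$. Since $m\ge k$, we have
$n\ge(1-3/k)m$. Lemmas~\ref{lem:counter} and~\ref{lem:compose} give
\[
  V(k,m)\ \ge\ \frac mk\cdot\frac{(n\lambda)^{k-1}}{(k-1)!}\ \ge\
  \frac1k\Bigl(1-\frac3k\Bigr)^{k}\Bigl(1-\frac{2b}{k}\Bigr)^{k}\,\Phi(k,m).
\]
For $0\le\xi\le1/2$ we have $1-\xi\ge e^{-\xi-\xi^2}$. Therefore
$(1-3/k)^k=\Omega(1)$ and $(1-2b/k)^k\ge e^{-2b-4b^2/k}=\Omega(k^{-3})$, where
the last step uses $2\log_2e<3$.
\end{proof}

\section{A Nearly Matching Upper Bound}\label{sec:upper}

We now prove the conjecture of Nordstr\"om and Razborov
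\cite[Conjecture~1]{NR09}, in a form that is uniform in $k$.

\begin{theorem}\label{th:upper}
For all $k,m\ge1$ we have $V(k,m)\le4\binom{km}{k}$.
\end{theorem}

The proof of Theorem~\ref{th:BN} loses a factor of about $km$ for each of the
$k$ literals of a term. We avoid paying for the last literal. After setting
aside a small set of variables, every term has at most one literal left. The
matching argument behind Tarsi's lemma then charges the remaining variables to
distinct pairs consisting of a formula and a subterm of size at most $k-1$. We
count these subterms with Theorem~\ref{th:bollobas}. Using that inequality
repeatedly to bound the number of vertices of a critical set system is an idea
of Tuza~\cite{Tuz85}.

With Section~\ref{sec:space} in mind, we assume that the variables are
partitioned into \emph{blocks}. For Theorem~\ref{th:upper} each block is a
single variable. A block \emph{occurs} in $\D$ if one of its variables does.
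If $Y$ is a set of blocks, a \emph{$Y$-literal} is a literal whose variable
lies in a block of $Y$. The formulas of $\D$ are denoted $D_1,D_2,\dots$

\subsection{Two Consequences of Minimality}

\begin{definition}
A formula $D$ is \emph{$t$-blocked} if for every $T\in D$ and every
$\ell\in T$ there is a set $L$ of at most $t$ literals that intersects every
term of $D$ and satisfies $L\cap T=\{\ell\}$.
\end{definition}

\begin{definition}
A set $Y$ of blocks occurring in $\D$ is \emph{scattered} if no term in $\D$
contains two $Y$-literals. For such $Y$, let $\Gamma(Y)$ be the set of all
pairs $(i,T\setminus\{\ell\})$ where $T\in D_i$ and $\ell\in T$ is a
$Y$-literal. We call $\D$ \emph{expanding} if $|\Gamma(Y)|\ge|Y|$ for every
scattered $Y$.
\end{definition}

Subsets of scattered sets are scattered. Also, $\Gamma(Y)$ is the
neighbourhood of $Y$ in the bipartite graph that joins each block $B\in Y$ to
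the pairs in $\Gamma(\{B\})$.

\begin{lemma}\label{lem:repair}
Suppose that $\D$ is not expanding. Then there are an occurrence
$\ell\in T\in D_i$ and a set $R$ of literals from pairwise distinct blocks
with the following property. Let $\alpha$ satisfy $T\setminus\{\ell\}$ and all
$D_j$ with $j\ne i$. Let $\beta$ satisfy all literals in $R$ and agree with
$\alpha$ outside the blocks of these literals. Then $\beta$ satisfies $\D$.
\end{lemma}

\begin{proof}
Let $Y$ be an inclusion-minimal scattered set with $|\Gamma(Y)|<|Y|$, and pick
$B_0\in Y$. By minimality and Hall's theorem, $Y\setminus\{B_0\}$ can be
matched into $\Gamma(Y)$. As $|\Gamma(Y)|\le|Y|-1$, this matching covers
$\Gamma(Y)$. So for each $(j,S)\in\Gamma(Y)$ we get a $Y$-literal $\ell_{j,S}$
with $S\cup\{\ell_{j,S}\}\in D_j$, and these literals come from distinct
blocks. Let $R$ consist of them, and let $\ell\in T\in D_i$ be any occurrence
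of a $Y$-literal.

Take $\alpha$ and $\beta$ as in the statement. They agree outside the blocks
of $Y$. Every formula $D_j$ has a term in which all literals other than
$Y$-literals are true under $\alpha$; for $j=i$ take $T$. If this term has no
$Y$-literal, it is true under $\beta$. Otherwise it has exactly one, and
removing it leaves a term $S$ with $(j,S)\in\Gamma(Y)$. Then $\beta$ satisfies
the term $S\cup\{\ell_{j,S}\}$ of $D_j$.
\end{proof}

For $k=1$, the set $R$ is the matching autarky familiar from proofs of Tarsi's
lemma \cite{AL86,Kul00}. The first half of the next lemma is in essence the
starting point of the proof of Theorem~\ref{th:BN}.

\begin{lemma}\label{lem:properties}
Let $\D$ be a minimally unsatisfiable set of at most $m$ $k$-DNF formulas, and
let every block be a single variable. Then each formula of $\D$ is
$k(m-1)$-blocked, and $\D$ is expanding.
\end{lemma}

\begin{proof}
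Let $\alpha$ be a witness for $\ell\in T\in D_i$. For each $j\ne i$ choose a
term $T_j\in D_j$ that is true under $\alpha$. Let $L$ consist of the
negations of the literals in these terms, so that $|L|\le k(m-1)$. A term of
$D_i$ disjoint from $L$ could be satisfied together with all the $T_j$, which
is impossible. Hence $L$ intersects every term of $D_i$. Under $\alpha$, the
literals in $L$ are false and those in $T\setminus\{\ell\}$ are true, so
$L\cap T=\{\ell\}$.

If $\D$ were not expanding, we could take a witness for the occurrence given
by Lemma~\ref{lem:repair} and change it so as to satisfy $R$. The resulting
assignment would satisfy $\D$.
\end{proof}

\subsection{Counting the Variables}

The next lemma counts terms that have private parts. The bound does not depend
on the sizes of these parts.

\begin{lemma}\label{lem:private}
Let $t\ge1$ and $a\ge0$, and let $T_1,\dots,T_n$ be terms of a $t$-blocked
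formula. Suppose that each $T_s$ is a disjoint union $S_s\cup P_s$, where
\begin{enumerate}
\item $P_s$ is non-empty and disjoint from $T_{s'}$ for all $s'\ne s$;
\item $|S_s|\le a$, and those $S_s$ that have size exactly $a$ are pairwise
distinct.
\end{enumerate}
Then $n\le\binom{t-1+a}{a}$.
\end{lemma}

\begin{proof}
Extend each $S_s$ to a set $A_s$ of size exactly $a$, using new dummy elements
for every $s$. The sets $A_s$ are distinct and have equal size, so
$A_{s'}\setminus A_s\ne\emptyset$ whenever $s'\ne s$.

Choose $\ell_s\in P_s$ and a set $L_s$ of at most $t$ literals that intersects
all terms and has $L_s\cap T_s=\{\ell_s\}$. We form a set $B_s$ from
$L_s\setminus\{\ell_s\}$ as follows. If a literal lies in some $P_{s'}$, then
$s'$ is unique and differs from $s$, and we replace the literal by an element
of $A_{s'}\setminus A_s$. All other literals are kept. Then $|B_s|\le t-1$ and
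$A_s\cap B_s=\emptyset$.

Let $s'\ne s$ and take $\ell\in L_s\cap T_{s'}$. By condition~1,
$\ell\ne\ell_s$. If $\ell\in P_{s'}$, it was replaced by an element of
$A_{s'}$. If $\ell\in S_{s'}$, it lies in none of $P_1,\dots,P_n$ and was
kept. In both cases $A_{s'}\cap B_s\ne\emptyset$, and
Theorem~\ref{th:bollobas} gives the bound.
\end{proof}

\begin{proposition}\label{prop:count}
Let $t\ge k$, and let $\D$ be an expanding set of at most $m$ $k$-DNF
formulas, each of them $t$-blocked. Then at most $4m\binom{t+k-1}{k-1}$ blocks
occur in $\D$.
\end{proposition}

\begin{proof}
Write $\gamma_a=\binom{t-1+a}{a}$. We construct sets of blocks
$\emptyset=X_k\subseteq X_{k-1}\subseteq\dots\subseteq X_1$ such that every
term in $\D$ has at most $r$ literals that are not $X_r$-literals.

\medskip\noindent\textbf{From $X_r$ to $X_{r-1}$, for $r\ge2$.}
Call a literal \emph{free} if it is not an $X_r$-literal. Consider the pairs
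$(i,T)$ where $T\in D_i$ has exactly $r$ free literals. Choose a maximal
family of such pairs in which no block contributes free literals to two
different members. Obtain $X_{r-1}$ by adding to $X_r$ the blocks of all free
literals of the members. By maximality, every term with $r$ free literals has
one of them in an added block. So $X_{r-1}$ has the required property.

Fix $i$ and apply Lemma~\ref{lem:private} to the members that come from $D_i$,
with the free literals as the private parts and $a=k-r+1$. Condition~1 holds
by the choice of the family, and condition~2 holds because
$|S_s|\le k-r<a$. Thus $D_i$ contributes at most $\gamma_{k-r+1}$ members, and
\begin{equation}\label{eq:X}
  |X_{r-1}\setminus X_r|\le m\,r\,\gamma_{k-r+1}.
\end{equation}

\noindent\textbf{The blocks outside $X_1$.}
The set $Y$ of occurring blocks not in $X_1$ is scattered. Since $\D$ is
expanding, Hall's theorem matches $Y$ into $\Gamma(Y)$. Fix $i$, and let
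$(i,S_1),\dots,(i,S_n)$ be the matched pairs with first coordinate $i$. They
give terms $S_s\cup\{\ell_s\}\in D_i$, where the $\ell_s$ are $Y$-literals
from distinct blocks. The sets $S_s$ are distinct, have size at most $k-1$,
and contain no $Y$-literals. So Lemma~\ref{lem:private} applies with
$P_s=\{\ell_s\}$ and $a=k-1$. Summing over $i$, we get
\begin{equation}\label{eq:Y}
  |Y|\le m\,\gamma_{k-1}.
\end{equation}

\noindent\textbf{Adding up.}
We use the identities
\[
  \sum_{a=0}^{k-1}\gamma_a=\binom{t+k-1}{k-1},\qquad
  \sum_{a=0}^{k-1}(k-a)\gamma_a=\sum_{j=0}^{k-1}\binom{t+j}{j}
  =\binom{t+k}{k-1}.
\]
By \eqref{eq:X} and \eqref{eq:Y},
\begin{align*}
  \frac{|Y|+|X_1|}{m}
  &\le\gamma_{k-1}+\sum_{a=1}^{k-1}(k+1-a)\gamma_a\\
  &\le2\binom{t+k-1}{k-1}+\binom{t+k}{k-1}
  =\Bigl(2+\frac{t+k}{t+1}\Bigr)\binom{t+k-1}{k-1}.
\end{align*}
The factor in parentheses is less than $4$ because $t\ge k$.
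\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
A single unsatisfiable DNF formula has no terms, so $V(k,1)=0$. For $m\ge2$,
Lemma~\ref{lem:properties} and Proposition~\ref{prop:count} with $t=k(m-1)$
give $V(k,m)\le4m\binom{km-1}{k-1}=4\binom{km}{k}$.
\end{proof}

Together, the two bounds determine the base of the exponential, whatever the
relative sizes of $k$ and $m$.

\begin{corollary}
$V(k,m)^{1/k}=(e+o(1))\,m$ as $\min(k,m)\to\infty$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{th:upper}. For $m\ge k$ the lower
bound follows from Theorem~\ref{th:lower}(b). For $m<k$,
Lemmas~\ref{lem:counter} and~\ref{lem:compose} with $n=m-2$ and $h=1$ give
$V(k,m)\ge(m-2)^{k-1}\lambda^{k-1}/(k-1)!$. Here $(m-2)^{1/k}\to1$, and
$(\lambda^{k-1}/(k-1)!)^{1/k}\to e$ by Stirling's formula.
\end{proof}

\section{Implications for Space and Trade-offs in $k$-DNF Resolution}
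\label{sec:space}

We first recall the setting. A (semantic) refutation of a CNF formula $F$ in
$k$-DNF resolution, or $\Res(k)$, is a sequence of $k$-DNF sets. The first set
is empty and the last contains the empty disjunction. Each step
\emph{downloads} a clause of $F$, adds a formula implied by the current set,
or erases a formula. The \emph{space} of the refutation is the largest number
of formulas in one of the sets. Its \emph{variable space} is the largest
number of distinct variables in one of them. Lower bounds for this semantic
system also hold for the usual syntactic one.

Following~\cite{BN11}, a function $f\colon\{0,1\}^d\to\{0,1\}$ is
\emph{$k$-non-authoritarian} if no assignment to at most $k$ of its inputs
fixes its value. This forces $d\ge k+1$, and the parity $\oplus_{k+1}$ of
$k+1$ bits is an example. For a clause $C$, let $C[f]$ be obtained by
replacing each variable with $f$ applied to its own block of $d$ variables,
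and writing the result in CNF. Let $F[f]$ be the conjunction of the formulas
$C[f]$ for $C\in F$.

The substitution space theorem of Ben-Sasson and Nordstr\"om
\cite[Theorem~2.2]{BN11} turns an $\Res(k)$-refutation of $F[f]$ in space $s$
into a resolution refutation of $F$ in variable space $O(s^{k+1})$.
Nordstr\"om and Razborov showed that the combinatorial bound behind this
theorem cannot hold with an exponent below $k$. We prove that it holds with
exponent $k$.

From now on all blocks have size $d$, and $f$ is $k$-non-authoritarian. Any
auxiliary variables are placed in additional blocks. For an assignment
$\alpha$, let $f(\alpha)$ be the vector of values of $f$ on the blocks, and
put
\[
  \Pi(\D)=\{f(\alpha):\alpha\text{ satisfies }\D\}.
\]
A coordinate is \emph{relevant} to a set of Boolean vectors if flipping it
takes some vector in the set to a vector outside it.

\begin{theorem}\label{th:junta}
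If $\D$ consists of at most $m$ $k$-DNF formulas, where $m\ge1$, then at most
$\frac4d\binom{dkm}{k}$ coordinates are relevant to $\Pi(\D)$.
\end{theorem}

\begin{proof}
Write $\Pi=\Pi(\D)$. Delete literal occurrences from $\D$ for as long as this
can be done without changing $\Pi$, and call the resulting set $\D$ again. Any
further deletion strictly enlarges $\Pi$. So for every occurrence
$\ell\in T\in D_i$ there is an assignment $\alpha$ with $f(\alpha)\notin\Pi$
that satisfies $T\setminus\{\ell\}$ and all $D_j$ with $j\ne i$. We again call
$\alpha$ a witness. We verify the hypotheses of Proposition~\ref{prop:count}
with $t=k(dm-1)\ge k$.

\medskip\noindent\textbf{Every formula is $t$-blocked.}
Let $\alpha$ be a witness for $\ell\in T\in D_i$, and choose a true term
$T_j\in D_j$ for each $j\ne i$. Let $Z$ be the set of blocks that these terms
touch, and let $L$ be the set of $Z$-literals that are false under $\alpha$.
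Then $|L|\le dk(m-1)\le t$ and $L\cap T\subseteq\{\ell\}$.

Suppose that some $T'\in D_i$ is disjoint from $L$. Its $Z$-literals are then
true under $\alpha$. In each block outside $Z$, the term $T'$ prescribes at
most $k$ variables, and we can meet these prescriptions without changing the
value of $f$. This gives an assignment $\beta$ that satisfies $T'$ and all the
$T_j$, with $f(\beta)=f(\alpha)\notin\Pi$, a contradiction. So $L$ intersects
every term of $D_i$, including $T$.

\medskip\noindent\textbf{The set is expanding.}
If not, take the occurrence and the set $R$ from Lemma~\ref{lem:repair}, and
let $\alpha$ be a witness for this occurrence. The literals of $R$ lie in
distinct blocks, so we can satisfy them by changing $\alpha$ within these
blocks while preserving the values of $f$. The new assignment $\beta$
satisfies $\D$ and has $f(\beta)=f(\alpha)\notin\Pi$, again a contradiction.

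\medskip
By Proposition~\ref{prop:count}, at most
$4m\binom{dkm-1}{k-1}=\frac4d\binom{dkm}{k}$ blocks occur in $\D$. Since $f$
is not constant, the remaining blocks are not relevant to $\Pi$.
\end{proof}

In the formulation used in \cite{BN09,NR09}, this reads as follows.

\begin{corollary}\label{cor:precise}
Let $G$ be a CNF formula and $\D$ a set of $m$ $k$-DNF formulas. Suppose that
$\D$ implies $G[f]$, and that the implication fails whenever one literal is
removed from one clause of $G$. Then $G[f]$ has at most $4\binom{dkm}{k}$
variables.
\end{corollary}

\begin{proof}
Let $\ell$ be a literal of a clause $C\in G$. Some vector in $\Pi(\D)$
falsifies all literals of $C$ other than $\ell$, and so it satisfies $\ell$.
Flipping the variable of $\ell$ falsifies $C$ and hence takes this vector out
of $\Pi(\D)$. Thus every variable of $G$ is relevant to $\Pi(\D)$.
\end{proof}

For fixed $k\ge2$ and $f=\oplus_{k+1}$, this improves the $O(m^{k+1})$ bound
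of~\cite{BN09} to $O(m^k)$. The new bound is tight, as
\cite[Theorem~4.3]{NR09} gives examples with at least $k(m/4k)^k$ variables.

We now translate refutations step by step, following the scheme
of~\cite{BN11}.

\begin{theorem}\label{th:substitution}
Suppose that $F[f]$ has an $\Res(k)$-refutation with space $s$ and $N$
downloads. Then $F$ has a resolution refutation with at most $N$ downloads and
variable space at most $4(eds)^k$.
\end{theorem}

\begin{proof}
Let $\D_0,\D_1,\dots$ be the refutation. By restricting any other variables,
we may assume that it uses only the blocks that belong to variables of $F$.
Put $\Pi_\tau=\Pi(\D_\tau)$, and let $U_\tau$ be the set of variables of $F$
relevant to $\Pi_\tau$. Let $\CC_\tau$ consist of all non-tautological clauses
over $U_\tau$ that hold throughout $\Pi_\tau$. The satisfying assignments of
$\CC_\tau$ are exactly the members of $\Pi_\tau$. In particular $\CC_0$ is
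empty, and the last set contains the empty clause.

We derive $\CC_\tau$ from $\CC_{\tau-1}$ using only variables in
$U_{\tau-1}\cup U_\tau$. Recall that resolution with weakening derives any
implied clause using only the variables of the premises and the conclusion.
\begin{enumerate}
\item If $\Pi_{\tau-1}\subseteq\Pi_\tau$, then $\CC_{\tau-1}$ implies
$\CC_\tau$. We derive $\CC_\tau$ and erase everything else. This case covers
all inferences and erasures.
\item Otherwise, the step downloads a clause of $C[f]$ for some $C\in F$.
Every vector of $\Pi_{\tau-1}$ that satisfies $C$ belongs to $\Pi_\tau$. Take
$z\in\Pi_{\tau-1}\setminus\Pi_\tau$, which must falsify $C$. Flipping any
variable of $C$ in $z$ gives a vector that satisfies $C$, and hence is not in
$\Pi_{\tau-1}\setminus\Pi_\tau$. So all variables of $C$ are in
$U_{\tau-1}\cup U_\tau$. We download $C$, derive $\CC_\tau$ from
$\CC_{\tau-1}\cup\{C\}$, and erase everything else.
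\end{enumerate}
By Theorem~\ref{th:junta}, and since $d\ge2$, the variable space is at most
$\frac8d\binom{dks}{k}\le4(eds)^k$. Weakening steps are removed in the usual
way, by replacing clauses with subclauses. This increases neither the variable
space nor the number of downloads.
\end{proof}

To apply the theorem, let $\Peb_G$ be the pebbling contradiction of a directed
acyclic graph $G$ with one sink and bounded indegree. It states that the
sources are true, that a vertex is true if all its predecessors are, and that
the sink is false. Let $\BW(G)$ be the black-white pebbling price of $G$. We
use two known facts.
\begin{itemize}
\item Every resolution refutation of $\Peb_G$ has variable space
$\Omega(\BW(G))$ \cite{Ben09}.
\item There are explicit such graphs $G_n$ of size $\Theta(n)$ with
$\BW(G_n)=\Omega(n/\log n)$ \cite{GT78}. For fixed $k$, the formulas
$\Peb_{G_n}[\oplus_{k+1}]$ have size $\Theta(n)$ and constant width, and they
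have $\Res(k+1)$-refutations of length $O(n)$ and space $O(1)$
\cite[Theorem~2.5]{BN11}.
\end{itemize}
Combining them with Theorem~\ref{th:substitution} gives the following.

\begin{corollary}\label{cor:hierarchy}
Fix $k\ge1$. Every $\Res(k)$-refutation of $\Peb_G[\oplus_{k+1}]$ requires
space $\Omega\bigl(\sqrt[k]{\BW(G)}\bigr)$. In particular, there are explicit
CNF formulas of size $\Theta(n)$ and constant width that are refutable in
$\Res(k+1)$ in length $O(n)$ and space $O(1)$, but require space
$\Omega\bigl(\sqrt[k]{n/\log n}\bigr)$ in $\Res(k)$.
\end{corollary}

For $k\ge2$, the earlier bounds \cite{BN09,BN11} had a $(k+1)$st root in both
places. Theorem~\ref{th:substitution} also controls the number of downloads,
so it can replace the second part of \cite[Theorem~2.2]{BN11} in the
time-space trade-offs of that paper. Namely, suppose that every resolution
refutation of $F$ in variable space at most $v$ needs at least $N$ downloads.
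Then so does every $\Res(k)$-refutation of $F[f]$ in space at most
$\sqrt[k]{v/4}\,/(ed)$.

\section{Concluding Remarks and Open Problems}\label{sec:open}

Two questions remain. The first concerns the factor $O(k)$ between the two
sides of~\eqref{eq:main}. As a bound valid for all $k$ and $m$,
Theorem~\ref{th:upper} cannot be lowered by a factor that grows with $k$. This
is shown by a familiar set-pair construction (cf.~\cite{Tuz85}). Let $S$ range
over the $(k-1)$-subsets of $[2k-2]$, and take the two formulas
\[
  \bigvee_S\Bigl(y_S\land\bigwedge_{u\in S}x_u\Bigr),\qquad
  \bigvee_S\Bigl(\ol y_S\land\bigwedge_{u\in[2k-2]\setminus S}\ol x_u\Bigr).
\]
A term of the first and a term of the second are consistent on the
$x$-variables exactly when they have the same index $S$. So the pair is
unsatisfiable, and every occurrence of $y_S$ is critical. By
Lemma~\ref{lem:shrink},
$V(k,2)\ge\binom{2k-2}{k-1}\ge\frac14\binom{2k}{k}$. When $m$ is much larger
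than $k$, however, we do not know which side of~\eqref{eq:main} is closer to
the truth.

\begin{openproblem}
For fixed $k\ge2$, does $V(k,m)/m^k$ converge as $m\to\infty$, and if so, to
what? All its limit points lie between $(k-1)^{k-1}/k!$ and $4k^k/k!$.
\end{openproblem}

The second question was raised in~\cite{NR09}. Since
Corollary~\ref{cor:precise} is tight, the $k$th root in
Corollary~\ref{cor:hierarchy} cannot be removed by counting relevant
coordinates more carefully. But we know of no refutations showing that a root
is needed.

\begin{openproblem}[\cite{NR09}]
For fixed $k\ge2$, does every $\Res(k)$-refutation of $\Peb_G[\oplus_{k+1}]$
require space $\Omega(\BW(G))$?
\end{openproblem}

\begin{thebibliography}{Ben09}

\bibitem[AL86]{AL86}
R.~Aharoni and N.~Linial.
Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas.
\emph{J. Combin. Theory Ser. A}, 43(2):196--204, 1986.

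\bibitem[Ben09]{Ben09}
E.~Ben-Sasson.
Size-space tradeoffs for resolution.
\emph{SIAM J. Comput.}, 38(6):2511--2525, 2009.

\bibitem[BN09]{BN09}
E.~Ben-Sasson and J.~Nordstr\"om.
A space hierarchy for $k$-DNF resolution.
ECCC Report TR09-047, 2009.

\bibitem[BN11]{BN11}
E.~Ben-Sasson and J.~Nordstr\"om.
Understanding space in proof complexity: Separations and trade-offs via
substitutions.
In \emph{Innovations in Computer Science}, 2011.
Theorem numbers refer to the full version, arXiv:1008.1789.

\bibitem[Bol65]{Bol65}
B.~Bollob\'as.
On generalized graphs.
\emph{Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem[BW01]{BW01}
E.~Ben-Sasson and A.~Wigderson.
Short proofs are narrow---resolution made simple.
\emph{J. ACM}, 48(2):149--169, 2001.

\bibitem[Che10]{Che10}
J.~Chen.
A new SAT encoding of the at-most-one constraint.
In \emph{Workshop on Constraint Modelling and Reformulation}, 2010.

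\bibitem[CS88]{CS88}
V.~Chv\'atal and E.~Szemer\'edi.
Many hard examples for resolution.
\emph{J. ACM}, 35(4):759--768, 1988.

\bibitem[GT78]{GT78}
J.~R. Gilbert and R.~E. Tarjan.
Variations of a pebble game on graphs.
Technical Report STAN-CS-78-661, Stanford University, 1978.

\bibitem[Kra01]{Kra01}
J.~Kraj\'{\i}\v{c}ek.
On the weak pigeonhole principle.
\emph{Fund. Math.}, 170:123--140, 2001.

\bibitem[Kul00]{Kul00}
O.~Kullmann.
An application of matroid theory to the SAT problem.
In \emph{IEEE Conference on Computational Complexity}, 2000.

\bibitem[NR09]{NR09}
J.~Nordstr\"om and A.~Razborov.
On minimal unsatisfiability and time-space trade-offs for $k$-DNF resolution.
arXiv:0910.3127, 2009. Conference version in \emph{ICALP}, 2011.

\bibitem[Sin05]{Sin05}
C.~Sinz.
Towards an optimal CNF encoding of Boolean cardinality constraints.
In \emph{Principles and Practice of Constraint Programming}, 2005.

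\bibitem[Tuz85]{Tuz85}
Zs.~Tuza.
Critical hypergraphs and intersecting set-pair systems.
\emph{J. Combin. Theory Ser. B}, 39(2):134--145, 1985.

\end{thebibliography}

\end{document}
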